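\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{\bf Accelerating and eternal blast waves for the Euler equations with steep density profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the \emph{self-similar blast waves of the second kind} for the radial Euler equations with adiabatic exponent $\gamma>1$ in dimension $N\geq2$, when the shock $r=R(t)$ runs into a cold gas of density $r^{-\omega}$, $\omega>N$. There is a threshold $\omega_g>N$ such that a transonic solution with
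$$
\dot R=R^{\delta},\qquad \delta>0,
$$
exists if and only if $\omega>\omega_g$. Its exponent and profile are unique, and $\delta$ is an analytic increasing function of $\omega$. Exactly one $\omega$ produces an eternal solution of exponential type. A subsonic wave of constant speed exists precisely in the gap $N<\omega<\omega_g$. This proves the picture found numerically by Waxman and Shvarts and by later authors. For $\gamma\geq8/7$ and $\omega$ in an open interval, we also prove nonlinear asymptotic stability under radial perturbations.
\end{abstract}

\section{Introduction}

This paper deals with the \emph{strong explosion problem} for the radially symmetric Euler equations
\begin{equation}\label{euler}
\rho_t+(\rho u)_r+\frac{N-1}{r}\rho u=0,\qquad u_t+uu_r+\frac{p_r}{\rho}=0,\qquad (\partial_t+u\partial_r)(p\rho^{-\gamma})=0,
\end{equation}
posed behind an expanding shock $r=R(t)$. Ahead of the shock the gas is at rest, with zero pressure and density $r^{-\omega}$, and the parameters satisfy
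\begin{equation}\label{range}
N\geq2,\qquad \gamma>1,\qquad \omega>N.
\end{equation}
The Rankine--Hugoniot conditions then read
\begin{equation}\label{RH}
\rho=\frac{\gamma+1}{\gamma-1}R^{-\omega},\qquad u=\frac{2\dot R}{\gamma+1},\qquad p=\frac{2R^{-\omega}\dot R^2}{\gamma+1}\qquad\text{at } r=R(t).
\end{equation}
With $c^2=\gamma p/\rho$ and $\xi=r/R(t)$, we are interested in solutions of the form
\begin{equation}\label{SSS}
\dot R=R^{\delta},\qquad u=\dot R\,\xi\,U(\xi),\qquad c^2=\dot R^2\xi^2(1-U(\xi))^2\,Y(\xi),\qquad \rho=R^{-\omega}G(\xi).
\end{equation}
The radius grows like a power of $t$ if $\delta<1$ and becomes infinite in finite time if $\delta>1$. For $\delta=1$ we have $R=e^t$, and the solution is \emph{eternal}: it is defined for all $t\in\real$.

For $\omega<N$, conservation of energy gives $\delta=(\omega-N)/2$ and the blast wave of Sedov, Taylor and von Neumann \cite{Se}. Waxman and Shvarts \cite{WS} observed in 1993 that this solution fails in the range \eqref{range}, where its energy is infinite. They proposed to determine $\delta$ by requiring that the flow cross the sonic line. By numerical integration they found one exponent $\delta>0$ for each $\omega$ above a threshold $\omega_g$, with $\omega_g\approx3.26$ for $N=3$ and $\gamma=5/3$, and none in the \emph{gap} $N<\omega<\omega_g$. They also identified the exponential case and found an explicit solution for one value of $\omega$. Gruzinov \cite{Gr} and Kushnir and Waxman \cite{KW} proposed waves of constant speed for the gap. Modelevsky and Sari \cite{MS} charted the parameter plane numerically, and linear stability was studied in \cite{SWS}. To our knowledge there has been no proof of existence beyond the explicit case, nor of uniqueness of the exponent, of the presence of the gap, or of nonlinear stability.

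The closest rigorous results concern Guderley's converging shock in a uniform gas. Jang, Liu and Schrecker \cite{JLS1} constructed it for $1<\gamma\leq3$, with uniqueness of the exponent for $\gamma\leq5/3$. Cialdea \cite{Ci} proved its radial stability for $N=3$ and $1<\gamma\leq5/3$. The expanding shock built in \cite{JLS2} inherits its exponent from the preceding implosion. None of these works covers \eqref{range}.

Our strategy comes from the work of Iagar and S\'anchez \cite{IS} on eternal solutions to $u_t=\Delta u^m+|x|^{\sigma}u^p$. There a scaling invariance leaves one exponent free. The exponent becomes the parameter of a planar autonomous system, and it is selected by a connection to a saddle point, which is unique because the orbits move monotonically with the parameter (see also \cite{dPS}). In our problem the relevant invariance is
\begin{equation}\label{resc}
(\rho,u,p)(r,t)\longmapsto(\rho,Ku,K^2p)(r,Kt),\qquad K>0.
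\end{equation}
It preserves the ambient medium, so $\delta$ is free and the constant in the shock law may be set to one. Put
$$
x=-\ln\xi,\qquad W=1-U,\qquad k=\frac{\omega-2\delta}{\gamma},
$$
and let primes denote $d/dx$. Substitution of \eqref{SSS} into \eqref{euler} gives $W(\ln G)'=U'-NU+\omega$, which determines $G$, together with
\begin{equation}\label{ODE}
\left\{\begin{array}{l}(Y-1)U'=(NU-k)Y-U(1-\delta/W),\\[3pt]
W(\ln Y)'=(\gamma+1)U'-(\gamma-1)NU+2(W-\delta).\end{array}\right.
\end{equation}
By \eqref{RH}, the orbit starts at $\xi=1$ from the point
$$
P_0=(U_0,Y_0)=\left(\frac{2}{\gamma+1},\frac{2\gamma}{\gamma-1}\right),\qquad\text{and we write } W_0=1-U_0.
$$
We always work in the set $\{U<1,\ Y>0\}$, and call its parts $\{Y>1\}$ and $\{Y<1\}$ subsonic and supersonic.

\begin{definition}\label{def}
(a) Let $\delta>0$. A \textbf{good profile} is a continuous pair $(U,Y)$ on $0<\xi\leq1$, equal to $P_0$ at $\xi=1$, for which there is $\xi_s\in(0,1)$ such that it is a subsonic solution to \eqref{ODE} on $(\xi_s,1]$ and a supersonic solution on $(0,\xi_s)$.

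(b) Let $\delta=0$. A \textbf{coasting profile} is a subsonic solution to \eqref{ODE} on an interval $(\xi_c,1]$ with $\xi_c>0$, equal to $P_0$ at $\xi=1$, such that $U\to1$ and $Y\to\infty$ as $\xi\to\xi_c$.
\end{definition}

For a good profile, the curve $r=\xi_sR(t)$ is a characteristic which shields the shock from the center. A coasting profile ends at a particle path moving with constant speed. The explicit solution of \cite{WS} is
\begin{equation}\label{expl}
\delta_*=\frac{\gamma-1}{\gamma+1},\qquad \omega_*=\frac{2(\gamma N+\gamma-1)}{\gamma+1},\qquad U\equiv U_0,\qquad Y=Y_0\,\xi^{2N}.
\end{equation}
Our first result gives all the others.

\begin{theorem}[Existence and uniqueness when $\omega>\omega_g$]\label{th.1}
Let $N\geq2$ and $\gamma>1$. There is $\omega_g\in(N,\omega_*-3\delta_*]$ such that, for each $\omega>\omega_g$, a good profile exists for \textbf{exactly one} exponent $\delta=\delta(\omega)>0$. The profile is \textbf{unique} and analytic, both its components are monotone, and $(U,Y)\to((1-\delta)_+,0)$ as $\xi\to0$. Moreover:

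(a) The map $\omega\mapsto\delta(\omega)$ is an analytic increasing bijection from $(\omega_g,\infty)$ onto $(0,\infty)$. In particular, exactly one value $\omega_c$ gives an eternal solution, and the shock reaches infinity in finite time if and only if $\omega>\omega_c$.

(b) We have $\delta(\omega)<(\omega-N)/2$, $\delta(\omega_*)=\delta_*$ and
\begin{equation}\label{slopes}
\frac{\gamma-1}{4\gamma-2}<\frac{\delta(\omega)-\delta_*}{\omega-\omega_*}<\frac13\qquad\text{for }\omega\neq\omega_*.
\end{equation}
\end{theorem}

The same threshold governs the waves of constant speed.

\begin{theorem}[The gap]\label{th.2}
Assume \eqref{range}. If $\omega\leq\omega_g$, there is no good profile for any $\delta>0$. A coasting profile exists if and only if $\omega<\omega_g$, and it is then unique.
\end{theorem}

The sonic condition is meant to predict the behavior of flows which are not self-similar. We prove that it does so for an open set of parameters and data.

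\begin{theorem}[Nonlinear stability]\label{th.3}
Let $N\geq2$, $\gamma\geq8/7$ and $0<\xi_0<\xi_1<Y_0^{-1/(2N)}$. There are $\varepsilon_0,\nu,M>0$ with the following property. Let $|\omega-\omega_*|\leq\varepsilon_0$, $\delta=\delta(\omega)$ and $R(0)=1$. Take initial data $(\rho,u,p)\in C^2([\xi_0,1])$, compatible with \eqref{RH} up to the second order, at distance $\varepsilon\leq\varepsilon_0$ in $C^1([\xi_0,1])$ from the self-similar solution. Then \eqref{euler}, \eqref{RH} has a classical solution in $\{\xi_1R(t)\leq r\leq R(t),\ t\geq0\}$. There is a constant $K$ with $|K-1|\leq M\varepsilon$ such that, in this region,
\begin{equation}\label{conv}
\left|\frac{\dot R}{KR^{\delta}}-1\right|+\left|\frac{u}{\dot R\,\xi\,U(\xi)}-1\right|+\left|\frac{c^2}{\dot R^2\xi^2W(\xi)^2Y(\xi)}-1\right|+\left|\frac{R^{\omega}\rho}{G(\xi)}-1\right|\leq M\varepsilon R^{-\nu}.
\end{equation}
\end{theorem}

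\noindent\textbf{Remark.} No condition is imposed at the inner boundary, through which all characteristics leave the region. Theorem \ref{th.3} includes $\gamma=4/3$, $7/5$ and $5/3$, but it is local in $\omega$. We do not prove stability for all $\omega>\omega_g$, nor do we address the stability of coasting profiles.

\medskip

\noindent\textbf{Organization of the paper.} Section \ref{sec.acc} contains the phase plane analysis for $\delta>0$ and the proof of Theorem \ref{th.1}. The limit case $\delta=0$ and Theorem \ref{th.2} occupy Section \ref{sec.gap}. In Section \ref{sec.stab} a change of variables turns the blast wave into a steady state on a fixed interval, and a maximum principle for the derivatives of the perturbation gives Theorem \ref{th.3}.

\section{Analysis of the accelerating range $\delta>0$}\label{sec.acc}

We fix $\delta$ and shoot with respect to $k$. The dependence on $\delta$ is studied afterwards.

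\subsection{The dynamical system. Local analysis}

Introduce the increasing functions of $U<1$
$$
a=NU-k,\qquad h=(N-1)U-k+\frac{\delta U}{W},\qquad E=(\gamma-1)NU-2(W-\delta).
$$
Away from the sonic line $Y=1$, the system \eqref{ODE} becomes
\begin{equation}\label{sys}
U'=A,\qquad Y'=\frac{YB}{W},\qquad\text{where}\quad B=(\gamma+1)A-E
\end{equation}
and
\begin{equation}\label{A}
A=a+\frac{h}{Y-1}=U\left(1-\frac{\delta}{W}\right)+\frac{Yh}{Y-1}.
\end{equation}
Since $E(1/\gamma)=(\gamma-1)(N-2)/\gamma+2\delta$, for $\delta>0$ we have
\begin{equation}\label{Epos}
E(U)>0\qquad\text{if } U\geq1/\gamma,\quad\text{or if } U>0 \text{ and } U\geq1-\delta.
\end{equation}
Also $E(U_0)=2(N-1)W_0+2\delta$ is positive even for $\delta=0$. Finally, as $h_U\geq N-1$,
\begin{equation}\label{BU}
\partial_UB=2(N-1)+\frac{(\gamma+1)h_U}{Y-1}\qquad\text{has the sign of } Y-1.
\end{equation}

Suppose that $\delta>0$ and $k\geq N/\gamma$. Then $h$ has a single zero $s$, which lies in $(0,1)$. Set $P_1=(s,1)$. The identity $a(s)=s(1-\delta/(1-s))$ shows that $s$ lies between $k/N$ and $1-\delta$. Hence $E(s)>0$ by \eqref{Epos}. The new independent variable $\eta$ defined by $d/d\eta=(Y-1)\,d/dx$ makes \eqref{sys} analytic across the sonic line, and $P_1$ is a critical point.

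\begin{lemma}[Local analysis near $P_1$]\label{lem.P1}
Let $\delta>0$ and $k\geq N/\gamma$. Then $P_1$ is a saddle point, and its stable manifold is locally a graph $U=\Phi(Y)$, analytic in $(Y,\delta,k)$. Along this graph $A$ and $B$ extend analytically to $P_1$, where $B<0$ and $A$ has the sign of $a(s)$. Every good profile lies on the stable manifold of $P_1$.
\end{lemma}

\begin{proof}
The linearization at $P_1$ has the matrix
$$
\begin{pmatrix} h_U & a\\[2pt] (\gamma+1)h_U/W & ((\gamma+1)a-E)/W\end{pmatrix},
$$
whose determinant $-h_UE/W$ is negative. The vector $(1,0)$ is not an eigenvector, so the analytic stable manifold theorem with parameters gives $\Phi$. The quotient $h(\Phi(Y))/(Y-1)$ is analytic, and so are $A$ and $B$ along the graph. Since $dY/d\eta=(Y-1)YB/W$, the value of $B/W$ at $P_1$ is the negative eigenvalue. At $P_1$ we have $A=a+h_U\Phi_Y$ and $\Phi_Y=WA/B$. Thus $A(1-Wh_U/B)=a(s)$, which gives the sign of $A$.

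Let a good profile cross the sonic line at $(\widehat U,1)$. If $h(\widehat U)\neq0$, then near this point $Y'$ has the sign of $h/(Y-1)$, which is different on the two sides. This is incompatible with a crossing, so $\widehat U=s$. On both sides the profile approaches $P_1$ as $\eta$ increases. Hence both arcs belong to the stable manifold.
\end{proof}

\subsection{Global analysis with $k\leq N/\gamma$}

The value $k=N/\gamma$ corresponds to conservation of energy, and Sedov's integral \cite{Se} provides the curve
$$
S(U)=\frac{\gamma(\gamma-1)U^2}{2(\gamma U-1)W},\qquad U_0\leq U<1.
$$
It satisfies $S(U_0)=Y_0$ and $S(U)\to\infty$ as $U\to1$. Moreover $S>1$, because $\gamma(\gamma+1)U^2-2(\gamma+1)U+2$ has no real roots.

\begin{lemma}\label{lem.sedov}
Let $\delta\geq0$ and $k\leq N/\gamma$. Along the orbit starting at $P_0$ we have $U'>0$ and $Y\geq S(U)$, so it never meets the sonic line. For $k=N/\gamma$ the orbit is the whole curve $Y=S(U)$.
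\end{lemma}

\begin{proof}
At points with $U\geq U_0$ and $Y\geq S(U)$ we have
$$
(Y-1)A\geq\frac{N}{\gamma}(\gamma U-1)S(U)-U\left(1-\frac{\delta}{W}\right)=\frac{UE}{2W}>0.
$$
Therefore
$$
\frac{d\ln Y}{dU}=\frac{\gamma+1}{W}-\frac{E}{WA}\geq\frac{\gamma+1}{W}-\frac{2(Y-1)}{U}.
$$
Differentiation shows that $S$ solves the corresponding equation. On the curve $Y=S(U)$ the inequality is an equality if $k=N/\gamma$ and is strict if $k<N/\gamma$. Both claims follow.
\end{proof}

\subsection{Global analysis with $k\geq N/\gamma$}

In this range the entire stable manifold can be described.

\begin{proposition}\label{prop.global}
Let $\delta>0$ and $k\geq N/\gamma$. The stable manifold of $P_1$ is the graph of a monotone function $\Phi:(0,\infty)\to(0,1)$, analytic in $(Y,\delta,k)$. Along it $B<0<E$, and the four quantities
\begin{equation}\label{signs}
A,\qquad -\frac{h}{Y-1},\qquad a,\qquad U(W-\delta)
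\end{equation}
have the sign of $a(s)$. As $Y\to0$ we have $x\to\infty$ and $\Phi(Y)\to(1-\delta)_+$.
\end{proposition}

\begin{proof}
If $a(s)=0$, then $s=1-\delta$ and the line $U=s$ is invariant, with $A=0$ and $B=-E<0$. All claims are then immediate. Otherwise, let $\iota$ be the sign of $a(s)$. Consider the maximal interval around $Y=1$ on which the manifold is a graph with $B<0$ and $\iota A>0$. There
\begin{equation}\label{Phi}
\Phi_Y=\frac{WA}{YB}
\end{equation}
has sign $-\iota$, and hence so has $h/(Y-1)$. By the two formulas in \eqref{A}, both $a$ and $U(W-\delta)$ have sign $\iota$. Thus $U$ lies strictly between $k/N$ and $(1-\delta)_+$, and $E>0$ by \eqref{Epos}.

Suppose that the interval has an endpoint $Y_e\in(0,\infty)$. The monotone function $\Phi$ has a limit there, and this limit is less than one. Indeed, if $\iota>0$ then $U<1-\delta$, while if $\iota<0$ then
$$
0<-\frac{d\ln W}{d\ln Y}=\frac{A}{B}<\frac{1}{\gamma+1}.
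$$
At the limit point $\iota h/(Y-1)<0$ and $\iota A\geq0$, so the preceding argument still gives $E>0$. By maximality, exactly one of $A$ and $B$ vanishes there.

If $A=0$, then $\Phi_Y=0$, and $\iota\,dA/dY=-\iota h/(Y-1)^2$ has the sign of $Y_e-1$. So $\iota A$ increases as we move away from $P_1$, and it cannot reach zero from above.

If $B=0$, then $A>0$, so $\iota=1$. The orbit is locally a graph over $U$ with $dY/dU=0$, and by \eqref{BU} the derivative $dB/dU$ has the sign of $Y_e-1$. Since $U-s$ has the opposite sign, $B$ decreases as we move away from $P_1$, and it cannot reach zero from below.

Hence the interval is $(0,\infty)$. Analyticity propagates from $Y=1$ by \eqref{Phi}. As $Y\to0$, the quotient $B/W$ remains bounded, so $x\to\infty$. The monotone function $U$ converges, and $U'=A$ converges to the limit of $U(1-\delta/W)$. This limit must vanish, whence $U\to(1-\delta)_+$.
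\end{proof}

\begin{lemma}\label{lem.left}
Let $\delta>0$, $k\geq N/\gamma$ and $\Phi(Y_0)\geq U_0$. Then $Y$ decreases along the orbit starting at $P_0$, for as long as this orbit is subsonic.
\end{lemma}

\begin{proof}
Orbits do not cross, so the orbit stays in $\{U\leq\Phi(Y)\}$. By \eqref{BU} and Proposition \ref{prop.global}, $B<0$ in the subsonic part of this set.
\end{proof}

\subsection{Proof of Theorem \ref{th.1}}

By Lemma \ref{lem.sedov}, a good profile requires $k>N/\gamma$, that is, $\omega>N+2\delta$. By Lemma \ref{lem.P1} and Proposition \ref{prop.global}, it then exists if and only if
\begin{equation}\label{shoot}
\Phi(Y_0;\delta,\omega)=U_0.
\end{equation}
In that case it is obtained by integrating $Y'=YB/W$ along the graph. It is therefore unique and analytic, and it has the stated monotonicity and limit.

\medskip

\noindent\textbf{Existence.} Fix $\delta>0$. For $k=N/\gamma$, the function $Y$ is unbounded along the orbit from $P_0$, by Lemma \ref{lem.sedov}. Lemma \ref{lem.left} then forces $\Phi(Y_0)<U_0$. As $k\to\infty$ we have $s\to1$ and $a(s)<0$, so $\Phi(Y_0)>s>U_0$ for large $k$. Thus \eqref{shoot} holds for some $\omega>N+2\delta$.

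\medskip

\noindent\textbf{Uniqueness.} We regard $(\delta,\omega)$ as the parameters and claim that
\begin{equation}\label{mono}
\partial_\omega\Phi>0,\qquad \partial_\delta\Phi<0\qquad\text{for } Y\geq1.
\end{equation}
At $Y=1$, differentiation of $h(s)=0$ gives
$$
\partial_\omega s=\frac{1}{\gamma h_U}>0,\qquad \partial_\delta s=-\frac{1}{h_U}\left(\frac2\gamma+\frac{s}{1-s}\right)<0.
$$
For $Y>1$, let $F(U,Y;\delta,\omega)$ be the right hand side of \eqref{Phi}. Along the graph,
$$
F_\omega=\frac{WE}{\gamma(Y-1)B^2}>0,\qquad F_\delta=\frac{W}{YB^2}\left(2A-\frac{2Y/\gamma+U/W}{Y-1}\,E\right)<0.
$$
The last inequality holds because $B<0$ gives $2A<2E/(\gamma+1)<2E/\gamma$. The function $X=\partial_\omega\Phi$ is positive near $Y=1$ and solves $X_Y=F_UX+F_\omega$, so it cannot have a first zero. The same argument applies to $-\partial_\delta\Phi$, and \eqref{mono} follows.

Consequently \eqref{shoot} has exactly one solution $\omega=\Omega(\delta)$ for each $\delta>0$. By the implicit function theorem, $\Omega$ is analytic with positive derivative. Since $\Omega(\delta)>N+2\delta$, it maps $(0,\infty)$ onto $(\omega_g,\infty)$, where
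$$
\omega_g:=\lim_{\delta\to0}\Omega(\delta)\geq N.
$$
Its inverse is the required function $\delta(\omega)$.

\medskip

\noindent\textbf{End of the proof.} Suppose that $\omega_g=N$. As $\delta\to0$, the good profiles would converge on compact arcs to the orbit from $P_0$ with $\delta=0$ and $k=N/\gamma$. This is the curve $Y=S(U)$, on which $Y$ is unbounded, whereas good profiles satisfy $Y\leq Y_0$. Hence $\omega_g>N$.

The solution \eqref{expl} shows that $\delta(\omega_*)=\delta_*=W_0$. Put $k_*=NU_0$. Then
$$
h(U_0)=\frac{2(\delta-\delta_*)}{\gamma-1}-(k-k_*),\qquad (Y_0-1)A(P_0)=Y_0\left(\frac{\delta-\delta_*}{\gamma}-(k-k_*)\right).
$$
For a good profile, \eqref{signs} at $P_0$ shows that $A(P_0)$ and $-h(U_0)$ have the sign of $\delta_*-\delta$. So for $\delta\neq\delta_*$ the quotient $(k-k_*)/(\delta-\delta_*)$ lies strictly between $1/\gamma$ and $2/(\gamma-1)$. Since $\omega=\gamma k+2\delta$, this is \eqref{slopes}. Letting $\delta\to0$ in \eqref{slopes} gives $\omega_g\leq\omega_*-3\delta_*$. \qed

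\section{The limit case $\delta=0$. Proof of Theorem \ref{th.2}}\label{sec.gap}

Good profiles exist only for $\omega=\Omega(\delta)>\omega_g$, which is the first assertion of the theorem. A coasting profile is necessarily the orbit from $P_0$ with $\delta=0$, so it is unique. It remains to decide when it exists.

\medskip

\noindent\textbf{Non-existence for $\omega\geq\omega_g$.} For $\delta>0$, let $\omega_\delta=\max\{\omega,\Omega(\delta)\}$. By \eqref{mono} and Lemma \ref{lem.left}, the orbit from $P_0$ with parameters $(\delta,\omega_\delta)$ satisfies $Y\leq Y_0$ while it is subsonic. As $\delta\to0$ we have $\omega_\delta\to\omega$. The bound passes to the limit, and this excludes a coasting profile.

\medskip

\noindent\textbf{Existence for $\omega<\omega_g$.} Now $\delta=0$, so
$$
h=(N-1)U-k,\qquad A=U+\frac{Yh}{Y-1}.
$$
Put $k_g=\omega_g/\gamma$. The upper bound for $\omega_g$ gives $k<k_g<NU_0$. For $U\geq U_0$,
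$$
\left(\ln(YW^{\gamma+1})\right)'=-\frac EW\leq-E(U_0)<0.
$$
Hence, while $U$ stays in a compact subset of $[U_0,1)$, the function $Y$ is bounded and the orbit cannot remain subsonic forever. On arcs where $A>0$ we use $\ell=-\ln W$ as the variable:
\begin{equation}\label{ell}
\frac{d\ln Y}{d\ell}=\gamma+1-\frac EA.
\end{equation}

Consider first the orbit from $P_0$ with parameter $k_g$, and let $U_g=\min\{1,k_g/(N-1)\}$. This orbit is a limit of good profiles with $\delta<\delta_*$, so $A\geq0$ while it is subsonic. For $U<U_g$ we have $h<0$, and $A\geq0$ keeps $Y$ away from $1$, locally uniformly in $U$. Moreover $A$ cannot vanish there: at such a point $Y'<0$, and so $A'=-hY'/(Y-1)^2<0$. Thus, if $U_0<U_g$, the orbit contains a graph $Y=Y_g(U)>1$ over $[U_0,U_g)$, along which $A=A_g(U)>0$.

Now follow the orbit with parameter $k<k_g$. At points with $U_0\leq U<\min\{1,k/(N-1)\}$ and $Y\geq Y_g(U)$, we have $h<0$ and therefore
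$$
A_g+(k_g-k)\leq A<1.
$$
By \eqref{ell},
$$
\frac{d}{d\ell}\ln\frac{Y}{Y_g}=E\left(\frac1{A_g}-\frac1A\right)\geq E(U_0)(k_g-k)>0.
$$
The orbit thus stays above $Y_g$ in this range of $U$. If $k\geq N-1$, it follows that $Y\to\infty$ as $U\to1$. This happens at finite $x$ because $U'\geq k_g-k$, and we have a coasting profile.

If $k<N-1$, the orbit starts in, or reaches, the set $\{U\geq k/(N-1),\ Y>1\}$. There $A\geq a\geq U$. The orbit cannot reach the sonic line, since $B>0$ near it when $h>0$. So $U\to1$ at finite $x$. By \eqref{ell},
$$
\liminf_{U\to1}\frac{d\ln Y}{d\ell}\geq\gamma+1-\frac{(\gamma-1)N}{N-k}>0,
$$
where we used $k<NU_0$. Again $Y\to\infty$. \qed

\section{Transformation to a fixed interval and stability}\label{sec.stab}

We compare two flows at the same radius and for the same fluid particle, in the manner of von Mises variables. This fixes the shock, removes time translations, and turns \eqref{resc} into the addition of a constant. The final estimate uses the characteristic decomposition of derivatives \cite{Jo} and weighted sup norms, as in the theory of dissipative boundary conditions \cite{BC}.

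\subsection{The transformation}

Bars denote the self-similar solution, with time $\bar t$ and $\bar R(0)=1$. Every flow has a mass coordinate $m$ with $dm=\rho r^{N-1}(dr-u\,dt)$, normalized by $m=\int_1^Rr^{N-1-\omega}dr$ on the shock. Since $\bar u>0$, for a nearby flow we can define $\bar t$ by $\bar m(r,\bar t)=m$. With $\sigma=\rho/\bar\rho-1$, this gives
\begin{equation}\label{dt}
dt=\frac{\bar u\,d\bar t+\sigma\,dr}{(1+\sigma)u}.
\end{equation}
Our independent variables are
$$
\tau=\ln\bar R(\bar t),\qquad x=\tau-\ln r\in[0,x_*],
$$
where $x_*$ is fixed with $\xi_0<e^{-x_*}<\xi_1$. Our unknowns are
$$
v_1=\ln\frac{u}{\bar u},\qquad v_2=\frac12\ln\frac{p}{\bar p},\qquad v_3=\frac12\ln\frac{p\rho^{-\gamma}}{\bar p\bar\rho^{-\gamma}}.
$$
The shock is the line $x=0$. Writing $\ee=(1,1,1)$, the conditions \eqref{RH} become
\begin{equation}\label{bc}
v(\tau,0)\in\real\ee,\qquad\text{with}\quad v(\tau,0)=\ln(\dot R/R^{\delta})\,\ee.
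\end{equation}

In characteristic form, \eqref{euler} consists of the entropy equation and
$$
\mathcal D_\pm\ln u\pm\frac{c}{\gamma u}\mathcal D_\pm\ln p=\mp\frac{(N-1)c}{r},\qquad \mathcal D_\pm=\partial_t+(u\pm c)\partial_r.
$$
By \eqref{dt}, in the variables $(r,\bar t)$ we have $\mathcal D_\pm=(u\pm c)\partial_r+\bar u^{-1}(u\mp c\sigma)\partial_{\bar t}$. We obtain
\begin{equation}\label{NL}
D_\pm v_1\pm\tilde\kappa D_\pm v_2=F_\pm,\qquad (\partial_\tau+W\partial_x)v_3=0,
\end{equation}
where $U=U(x)$ and $W=W(x)$ refer to the profile, and
$$
D_\pm=\partial_\tau+\Lambda_\pm\partial_x,\qquad \Lambda_\pm=1-U\,\frac{u\pm c}{u\mp c\sigma},\qquad \tilde\kappa=\frac{2c}{\gamma u}.
$$
Here
$$
\sigma=e^{2(v_2-v_3)/\gamma}-1,\qquad \frac cu=\frac{W\sqrt Y}{U}\,e^{v_2-v_1-(v_2-v_3)/\gamma}.
$$
By self-similarity and Proposition \ref{prop.global}, $\Lambda_\pm$, $\tilde\kappa$ and $F_\pm$ are smooth functions of $x$, $\omega$ and the differences $v_i-v_j$ alone. The terms $F_\pm$ vanish for $v\in\real\ee$. For $\omega=\omega_*$ we have $\bar u=r/(\bar t+t_0)$ for a constant $t_0$, and $\bar p$ is a multiple of $(\bar t+t_0)^{-\gamma N}$. In that case
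\begin{equation}\label{Fstar}
F_\pm=-\frac{U_0c\,\sigma}{u\mp c\sigma}\left(\frac{Nc}{u}\pm1\right).
\end{equation}

Conversely, for a solution to \eqref{NL}, the continuity equation says that the form \eqref{dt} is closed. It defines a time $t$ which increases with $\bar t$ at fixed $r$, so we recover a solution to \eqref{euler}, \eqref{RH}.

Let $\omega$ be near $\omega_*$ and $v$ near $\real\ee$. At $x=0$ we have $\Lambda_+<0<W<\Lambda_-$, and \eqref{bc} determines the two incoming components in terms of the outgoing one. At $x=x_*$ all three speeds are positive, so no condition is needed. The classical local theory \cite{LY} therefore applies. Compatible $C^2$ data give a unique $C^2$ solution, which can be continued while it stays small in $C^1$. Data of size $\varepsilon$ in $C^1$ remain of size $O(\varepsilon)$ on a fixed time interval.

The initial line $t=0$ is a graph $\tau=\tau_0(x)$ with $\tau_0(0)=0$ and $\|\tau_0\|_{C^2}=O(\varepsilon)$. After straightening this graph, the local theory gives a solution up to $\tau=1$ with $\|v\|_{C^1}=O(\varepsilon)$. From now on $\tau\geq1$.

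\subsection{The linearized system at $\omega=\omega_*$}

Set
$$
C(x)=W_0\sqrt{Y_0}\,e^{-Nx},\qquad \kappa(x)=\frac{2C(x)}{\gamma U_0},\qquad \beta=\frac{U_0+NW_0}{2},\qquad g=\left(N-\frac2\gamma\right)W_0.
$$
Then $0<g<2\beta$. The values at $x=0$ satisfy $\kappa_0=2W_0/C_0=\sqrt{2(\gamma-1)/\gamma}$. By \eqref{Fstar}, the linearization of \eqref{NL} is
\begin{equation}\label{lin}
D^0_\pm v_1\pm\kappa D^0_\pm v_2=-\kappa(NC\pm U_0)(v_2-v_3),\qquad (\partial_\tau+W_0\partial_x)v_3=0,
\end{equation}
with $D^0_\pm=\partial_\tau+(W_0\mp C)\partial_x$.

To decouple the entropy, we define $\varphi$ and its trace $\varphi_0=\varphi(\cdot,0)$ by
\begin{equation}\label{phi}
\partial_x\varphi=N\varphi+\partial_xv_3,\qquad \partial_\tau\varphi_0+NW_0\varphi_0=\partial_\tau v_3(\tau,0),\qquad \varphi_0(1)=0.
\end{equation}
Put $\zeta=v_3-\varphi$, so that $\partial_x\zeta=-N\varphi$. The function $j=(\partial_\tau+W_0\partial_x)\zeta$ satisfies
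\begin{equation}\label{j}
\partial_xj=Nj-N(\partial_\tau+W_0\partial_x)v_3,\qquad j(\tau,0)=0.
\end{equation}

\begin{lemma}\label{lem.lin}
Let $v$ solve \eqref{lin} with $v(\tau,0)\in\real\ee$, and put
\begin{equation}\label{z}
z_\pm=\partial_xv_1\pm\kappa\,\partial_xv_2\mp N\kappa(v_2-v_3)+\frac2\gamma\varphi.
\end{equation}
Then
\begin{equation}\label{zeq}
D^0_\pm z_\pm=\mp NCz_\pm+\beta(z_\mp-z_\pm).
\end{equation}
At $x=0$, with $\lambda=(1-\kappa_0)/(1+\kappa_0)$, we have
\begin{align}
(1+\kappa_0)\partial_\tau\varphi_0+(g+2\beta\kappa_0)\varphi_0&=(C_0-W_0)z_+,\label{b1}\\
(C_0+W_0)z_-&=-\lambda(C_0-W_0)z_++(1+\lambda)\kappa_0(2\beta-g)\varphi_0.\label{b2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{j} we have $j=0$, so $D^0_\pm\zeta=\pm NC\varphi$. Let
$$
w_\pm=v_1-\frac{2}{\gamma N}\zeta\pm\kappa(v_2-\zeta).
$$
Using $\partial_x\kappa=-N\kappa$ and $2C/\gamma=\kappa U_0$, we find $\partial_xw_\pm=z_\pm$ and
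\begin{equation}\label{w}
D^0_\pm w_\pm=\mp\kappa(U_0+NW_0)(v_2-\zeta)=\beta(w_\mp-w_\pm).
\end{equation}
Differentiating in $x$ gives \eqref{zeq}.

At $x=0$ we have $v_1=v_2=\zeta+\varphi_0$ and $\partial_\tau\zeta=NW_0\varphi_0$. Hence $\partial_\tau w_\pm=g\varphi_0+(1\pm\kappa_0)\partial_\tau\varphi_0$, and \eqref{w} becomes
$$
(1\pm\kappa_0)\partial_\tau\varphi_0+(g\pm2\beta\kappa_0)\varphi_0=(\pm C_0-W_0)z_\pm.
$$
The upper sign is \eqref{b1}. Eliminating $\partial_\tau\varphi_0$ between the two equations gives \eqref{b2}.
\end{proof}

\subsection{Proof of Theorem \ref{th.3}}

Let $v$ now solve \eqref{NL}, \eqref{bc}. Define $\varphi$ by \eqref{phi}. Define $z_\pm$ by \eqref{z}, with $\tilde\kappa$ in place of $\kappa$ in the term containing $\partial_xv_2$. Put
$$
\cN(\tau)=\|\partial_xv(\tau)\|_\infty+|\varphi_0(\tau)|.
$$
By \eqref{bc} and \eqref{phi}, the differences $v_i-v_j$ and the function $\varphi$ are $O(\cN)$. We work on a time interval on which $\cN+|\omega-\omega_*|\leq\mu$, where $\mu$ will be chosen last. We write $\cE$ for any term which is $O(\mu\cN)$.

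\medskip

\noindent\textbf{The equations for the derivatives.} By \eqref{NL}, $\partial_\tau v$ is a smooth function of $x$, $\omega$, the differences $v_i-v_j$ and $\partial_xv$. It vanishes when the last two groups of variables vanish. The same is true of $D_\pm(\partial_xv_1\pm\tilde\kappa\partial_xv_2)$, as we see by differentiating \eqref{NL} in $x$: no second derivatives remain. Each of these functions therefore agrees, up to $\cE$, with its linearization at $v=0$, $\omega=\omega_*$. Also $j=\cE$ by \eqref{j}. The computation of Lemma \ref{lem.lin} thus gives
\begin{equation}\label{zNL}
D_\pm z_\pm=\mp NCz_\pm+\beta(z_\mp-z_\pm)+\cE,\qquad (\partial_\tau+W\partial_x)\partial_xv_3=\cE,
\end{equation}
and \eqref{b1}, \eqref{b2} hold up to $\cE$. At $x=0$ we also have
\begin{equation}\label{b3}
W_0\,\partial_xv_3=-\partial_\tau\varphi_0-NW_0\varphi_0.
\end{equation}

\noindent\textbf{The weights.} Let $q(x)=e^{\alpha x}/(W_0+C(x))$. The function $(W_0-C)/(W_0+C)$ has positive derivative, so for a small $\alpha>0$,
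\begin{equation}\label{q}
\partial_x\big((W_0\mp C)q\big)>0\qquad\text{on }[0,x_*].
\end{equation}
Put $\chi=(C_0-W_0)q(0)=(2-\kappa_0)/(2+\kappa_0)$. We claim that
$$
\chi\,(|\lambda|+1+\lambda)\leq1.
$$
This is clear if $\kappa_0\geq1$. If $\kappa_0<1$, it reads $(2-\kappa_0)(3-\kappa_0)\leq(2+\kappa_0)(1+\kappa_0)$. This means $\kappa_0\geq1/2$, which is our assumption $\gamma\geq8/7$. Since $0<\kappa_0(2\beta-g)<g+2\beta\kappa_0$, we can then choose $f>0$ with
\begin{equation}\label{f}
(g+2\beta\kappa_0)f>\chi,\qquad |\lambda|\chi+(1+\lambda)\kappa_0(2\beta-g)f<1.
\end{equation}
For a constant $L>0$, define
$$
\cM(\tau)=\max\left\{\left\|\frac{z_+}{q}\right\|_\infty,\ \left\|\frac{z_-}{q}\right\|_\infty,\ \frac{|\varphi_0|}{f},\ \left\|\frac{\partial_xv_3}{Le^{x}}\right\|_\infty\right\}.
$$
This quantity is equivalent to $\cN$. Indeed, $\varphi_0$ and $\partial_xv_3$ control $\varphi$. The formula for $z_+-z_-$ is a linear differential equation in $x$ for $v_2-v_3$, with zero initial value, so it controls $v_2-v_3$ and $\partial_xv_2$. The formula for $z_++z_-$ then controls $\partial_xv_1$.

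By \eqref{b1} and \eqref{b3}, we can fix $L$ so large that $|\partial_xv_3(\tau,0)|\leq L\cM/2+\cE$. By \eqref{b2} and \eqref{f}, $|z_-(\tau,0)|\leq\theta q(0)\cM+\cE$ for some $\theta<1$. For small $\mu$, therefore, the maximum defining $\cM>0$ is never attained by $z_-$ or $\partial_xv_3$ at $x=0$.

\medskip

\noindent\textbf{Decay.} Suppose that $z_\pm=q\cM$ at some point. There $|z_\mp|\leq q\cM$, so \eqref{zNL} gives
$$
D_\pm\frac{z_\pm}{q}\leq-\frac{\partial_x((W_0\mp C)q)}{q}\,\cM+\cE.
$$
If $\partial_xv_3=Le^x\cM$ at some point, the derivative of $\partial_xv_3/(Le^x)$ along its characteristic is at most $-W_0\cM+\cE$. If $\varphi_0=f\cM$, then \eqref{b1} gives
$$
(1+\kappa_0)\partial_\tau\varphi_0\leq-\big((g+2\beta\kappa_0)f-\chi\big)\cM+\cE.
$$
Negative extrema are treated in the same way. By \eqref{q} and \eqref{f}, there is $\nu>0$ such that, for small $\mu$, the absolute value of any quotient attaining the maximum decreases along its characteristic at a rate of at least $2\nu\cM$. For $\varphi_0$ this refers to the derivative in $\tau$. In each case the backward characteristic lies in $[0,x_*]$ for a short time, by the signs of the speeds at the endpoints.

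It follows that, for any $M_1>\cM(1)$, there is no first time at which $\cM(\tau)=M_1e^{-\nu(\tau-1)}$. Hence $\cN(\tau)=O(\varepsilon e^{-\nu\tau})$. If $\varepsilon_0$ is small, this improves the assumption $\cN+|\omega-\omega_*|\leq\mu$. Since $|\partial_\tau v|=O(\cN)$, the function $v$ itself remains $O(\varepsilon)$. The solution is therefore global, and for some $K=1+O(\varepsilon)$,
\begin{equation}\label{decay}
\|v(\tau)-(\ln K)\ee\|_{C^1}=O(\varepsilon e^{-\nu\tau}).
\end{equation}

\noindent\textbf{End of the proof.} By \eqref{bc}, the estimate \eqref{decay} at $x=0$ is the shock law in \eqref{conv}. By \eqref{dt}, along a line of constant $\tau$ the time $t$ varies by $O(\varepsilon e^{-\nu\tau})e^{(1-\delta)\tau}$. Along the shock, $dt/d\tau=e^{-v_1}e^{(1-\delta)\tau}$. Hence
$$
\ln R(t)=\tau+O(\varepsilon e^{-\nu\tau}),\qquad \frac{r}{R(t)}=e^{-x}\big(1+O(\varepsilon e^{-\nu\tau})\big).
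$$
As $\delta<1$ and $e^{-x_*}<\xi_1$, our domain covers the region $\xi_1R(t)\leq r\leq R(t)$ for all $t\geq0$. The remaining bounds in \eqref{conv} follow from \eqref{decay} and the smoothness of the profile. \qed

\end{document}
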